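# Relative growth and monotone quasimorphisms on arbitrary Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Simon and Hartnick proved that the relative growth of a continuous invariant order on a simply connected simple Lie group is given by a quasimorphism. We remove the hypotheses of simplicity and continuity. On every Lie group with finitely many components, the relative growth of every admissible invariant order is the maximum of the normalized monotone homogeneous quasimorphisms. For continuous orders we prove this with bounded error and compute these quasimorphisms from the Lie algebra. We also disprove a conjecture of Ben Simon and Hartnick on maximal orders.

## 1. Introduction

An *invariant preorder* on a group $G$ is given by a conjugation-invariant submonoid $P$, with $x\le y$ if and only if $x^{-1}y\in P$. Inequalities can be multiplied, and inversion reverses them. The preorder is an *order* if $P\cap P^{-1}=\{e\}$. An order on a Lie group is *continuous* if $P$ is closed and $P\cap U$ generates a dense subsemigroup of $P$ for every identity neighbourhood $U$.

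An element $g\in P$ is *dominant* if every $h\in G$ satisfies $h\le g^n$ for some $n\geq1$. We call $P$ *admissible* if $P\ne G$ and a dominant $g$ exists. Then $g^a\le g^b$ holds exactly when $a\le b$. Following Eliashberg and Polterovich [EP], put
$$\ell_g(h)=\min\{a\in\mathbb Z: h\le g^a\},\qquad \gamma(g,h)=\lim_{n\to\infty}\ell_g(h^n)/n .$$
The function $\gamma$ is the *relative growth*. The *order space* is the metric space associated with the pseudometric $\log\max\{\gamma(g,h),\gamma(h,g)\}$ on the set of dominants.

Quasimorphisms are not assumed continuous. We write $\Delta(f)$ for the defect of $f$ and set
$$M=M(P)=\{f:G\to\mathbb R\text{ a homogeneous quasimorphism}: f|_P\ge0\},\qquad M_g=\{f\in M:f(g)=1\}.$$
Every $f\in M$ is monotone, since $x\le y$ gives $x^{-n}y^n\in P$ and hence $n(f(y)-f(x))\ge-\Delta(f)$.

### Previous results

The main theorem of [BH1] concerns a nontrivial continuous order on a simple Lie group with finite fundamental group. Such an order is *sandwiched* by a Guichardet–Wigner quasimorphism $\mu$, meaning that $\{\mu\ge C\}\subset P\subset\{\mu\ge0\}$ for some $C$. Consequently $\gamma(g,h)=\mu(h)/\mu(g)$. That paper also treats cones in vector spaces. It poses the case of general Lie groups, and of semidirect products in particular, as an open problem [BH1, §4.5].

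Later work compares the orders sandwiched by $\mu$ [BH2], shows that "quasi-total" orders are sandwiched [BH3], and applies sandwiched orders to surface groups [BBHIW]. All these results concern orders governed by a single quasimorphism. The different question of which invariant cones generate orders was settled in [Vi, Ol, Ne1, Gi].

### New results

**Theorem A.** *Let $G$ be a Lie group with finitely many components, $P$ any admissible invariant preorder, and $g$ a dominant. Then $M_g$ is nonempty and compact for pointwise convergence, its elements have uniformly bounded defect, and*
$$\gamma(g,h)=\max_{f\in M_g}f(h)\qquad(h\in G).$$
*Moreover, $f(x)<f(y)$ holds for all $f\in M_g$ if and only if, for every $u\in G$, we have $x^nu\le y^n$ for all large $n$.*

No regularity of $P$ is assumed, not even measurability. For simple groups, the continuity hypothesis of [BH1] can be replaced by an obviously necessary condition.

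**Theorem B.** *Let $G$ be a connected Lie group with simple Lie algebra. Let $P\ne G$ be any conjugation-invariant submonoid not contained in the centre. Then $G$ is Hermitian, and $P$ is admissible and sandwiched by a nonzero continuous homogeneous quasimorphism $\mu$. Moreover $\gamma(g,h)=\mu(h)/\mu(g)$.*

For connected $G$ with Lie algebra $\mathfrak g$ and radical $\mathfrak r$, put
$$d=\dim\mathfrak g/[\mathfrak g,\mathfrak g]+\#\{\text{Hermitian simple factors of }\mathfrak g/\mathfrak r\}.$$
Call $P$ *compactly generated* if the conjugates of some relatively compact subset of $P$ generate a dense submonoid of $P$. Continuous orders are compactly generated.

**Theorem C.** *Let $G$ be a connected Lie group and $P\ne G$ an invariant preorder with interior points. (An admissible $P$ has interior points if it is Borel, or if $\mathfrak g=[\mathfrak g,\mathfrak g]$.)*

1. *$P$ is admissible, and $M$ is a closed convex cone of continuous functions spanning a space $E$ with $1\le\dim E\le d$. Let $D\subset E^*$ be the dual cone and $\Phi:G\to E^*$ the evaluation map. Then $\Phi$ embeds the order space isometrically in $\operatorname{int}D$ with the Thompson metric*
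$$d_T(v,w)=\max_{f\in M\setminus 0}\,\bigl|\log\bigl(v(f)/w(f)\bigr)\bigr| .$$
*The image contains an isometric copy of every compact subset of $\operatorname{int}D$.*

2. *If $P$ is compactly generated, then for each dominant $g$ there is a constant $C$ such that*
$$\{h: f(h)\ge C\ \ \forall f\in M_g\}\ \subset\ P\ \subset\ \{h:f(h)\ge0\ \ \forall f\in M_g\},$$
*and $0\le\ell_g(h)-\gamma(g,h)\le C$ for all $h\in G$.*

This answers the finite-dimensional problem of [BH1, §4.5]. It was expected there that order spaces of non-semisimple groups would not collapse. In fact they embed in $\mathbb R$ whenever $d=1$, for instance for the oscillator and Jacobi groups.

By a theorem of Neeb ([Ne2], see [BH1, §2.3]), every continuous order has the form $P=\overline{\langle\exp W\rangle}$ for an $\mathrm{Ad}$-invariant convex cone $W\subset\mathfrak g$. Here $\langle\cdot\rangle$ denotes the generated monoid. We compute $M$ from $W$.

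Write the reductive algebra $\mathfrak l=\mathfrak g/[\mathfrak g,\mathfrak r]$ as $\mathbb R^k\oplus\mathfrak s$, and fix a Cartan decomposition $\mathfrak s=\mathfrak k\oplus\mathfrak p$. Let $\Lambda\subset\mathfrak l^*$ be the annihilator of $[\mathfrak k,\mathfrak k]\oplus\mathfrak p$. Each $\lambda\in\Lambda$ defines a continuous homogeneous quasimorphism $f_\lambda$ on the universal cover $\tilde G$ (see §4). Represent the finitely many conjugacy classes of Cartan subalgebras of $\mathfrak l$ by subalgebras $\mathfrak h_j$ stable under the Cartan involution. Let $\pi_j:\mathfrak l\to\mathfrak h_j$ be the projection along $[\mathfrak h_j,\mathfrak l]$, and let $\bar W$ be the image of $W$ in $\mathfrak l$.

**Theorem D.** *If $G$ is connected and $P=\overline{\langle\exp W\rangle}$ has interior points, then*
$$M=\{f_\lambda:\ \lambda\in\Lambda,\ \ f_\lambda|_{\pi_1(G)}=0,\ \ \lambda\circ\pi_j\ge0\text{ on }\bar W\text{ for all }j\}.$$

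Finitely many quasimorphisms need not suffice, even for continuous orders on semisimple groups.

**Corollary E.** *Every pointed closed convex cone with interior points in $\mathbb R^r$ is linearly isomorphic to $M(P)$ for some admissible continuous order on $\widetilde{SU}(2,1)^r$.*

Finally, [BH2, Conjecture 1.3] proposes an exact form of the sandwich theorem. We disprove it in §6.

The main step is to show that a connected Lie group with an admissible preorder is abelian up to an error bounded in the preorder. There are related boundedness results for conjugation-invariant norms [BGKM, KLM]. The difficulty here is that only conjugates of positive elements may be used, and not their inverses. We use standard Lie theory as in [Kn]. We also use that homogeneous quasimorphisms are conjugation-invariant and additive on commuting elements.

## 2. Preordered groups

Write $[a,b]=\{x:a\le x\le b\}$. A set is *bounded* if it lies in $[p^{-1},p]$ for some $p\in P$. It is *bounded below* if all its elements are $\ge p^{-1}$ for some $p\in P$. A finite product of sets that are bounded below is bounded below. A subgroup that is bounded below is bounded.

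Let $P$ be admissible with dominant $g$. Each $h$ lies in some $[g^{-n},g^n]$. Hence $M_g$ is pointwise bounded, and $f(g)>0$ for all $f\in M\setminus0$. For another dominant $g'$, the values $f(g')$, $f\in M_g$, lie between two positive constants. The following property is therefore independent of $g$.

> $(*)$ $M_g$ is nonempty and its elements have uniformly bounded defect. If $f(x)<f(y)$ for all $f\in M_g$, then for every $u$ we have $x^nu\le y^n$ for all large $n$.

*Property $(*)$ implies all conclusions of Theorem A.* Compactness follows from Tychonoff's theorem. Monotonicity gives $f(h)\le\gamma(g,h)$ for $f\in M_g$. If $a/b>\max_{M_g}f(h)$ with integers $a$ and $b\geq1$, then $(*)$ gives $h^{bn}\le g^{an}$ for large $n$, so $\gamma(g,h)\le a/b$. Finally, $x^ng^s\le y^n$ with $s>\Delta(f)$ forces $f(x)<f(y)$.

**Lemma 2.1.** *Let $q:G\to H$ be a surjective homomorphism with bounded kernel, and preorder $H$ by $q(P)$. Then preimages of bounded sets are bounded, and $M(P)=q^*M(q(P))$. Moreover $P$ is admissible if and only if $q(P)$ is, and likewise for $(*)$.*

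*Proof.* Let $\ker q\subset[v^{-1},v]$ with $v\in P$. If $q(x)\le q(y)$, then $x\le yk$ for some $k\in\ker q$. Thus
$$x\le y\ \Longrightarrow\ q(x)\le q(y)\ \Longrightarrow\ x\le yv. \tag{1}$$
This proves the assertion on bounded sets.

Any $f\in M(P)$ is bounded on $\ker q$. For $k\in\ker q$ we have $(xk)^n\in x^n\ker q$, so $f(xk)=f(x)$. Hence $f$ descends to $H$.

If $P$ is admissible with dominant $g$, then $q(g)$ is dominant. Also $q(P)\neq H$, since otherwise (1) gives $g^n\le v$ for all $n$. Conversely, if $p\in P$ and $q(p)$ is dominant, then $pv$ is dominant. Finally, $q(x^nuv)\le q(y^n)$ implies $x^nu\le y^n$, so $(*)$ passes from $H$ to $G$. The other direction is immediate. ∎

The next lemma uses the classical Hahn–Banach argument for states on ordered abelian groups [Go, Ch. 4].

**Lemma 2.2.** *Let $P$ be admissible on a group $H$ with centre $Z$. Suppose that $H=Z\cdot[\zeta^{-1},\zeta]$ for some $\zeta\in Z\cap P$. Then $(*)$ holds, and every conjugacy class is bounded.*

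*Proof.* A dominant $g$ satisfies $g\le z\zeta$ for some $z\in Z$. Replacing $\zeta$ by $z\zeta^2\ge\zeta$, we may assume that $\zeta$ is dominant. The conjugation-invariant sets $[\zeta^{-n},\zeta^n]$ then exhaust $H$, so conjugacy classes are bounded.

Choose $\sigma:H\to Z$ with $\sigma|_Z=\mathrm{id}$ and $\sigma(h)\zeta^{-1}\le h\le\sigma(h)\zeta$. Then
$$\sigma(x)\sigma(y)\zeta^{-2}\le xy\le\sigma(x)\sigma(y)\zeta^2. \tag{2}$$
Each $f\in M_\zeta$ is additive on $Z$ and satisfies $|f-f\circ\sigma|\le1$. By (2), $\Delta(f)\le4$. In particular $M_\zeta$ is compact.

A *state* is a homomorphism $\varphi:Z\to\mathbb R$ with $\varphi(\zeta)=1$ and $\varphi\ge0$ on $Z\cap P$. By (2), $\varphi\circ\sigma$ is a quasimorphism of defect at most $3$. It is $\ge-1$ on $P$. Its homogenization therefore lies in $M_\zeta$ and extends $\varphi$.

On the abelian group $Z$, the function $\gamma(\zeta,\cdot)$ is subadditive and positively homogeneous. Apply Hahn–Banach on $Z\otimes\mathbb Q$. For each $z\in Z$ we get a homomorphism $\varphi\le\gamma(\zeta,\cdot)$ with $\varphi(z)=\gamma(\zeta,z)$. Evaluating at $\zeta^{\pm1}$ and on $Z\cap P^{-1}$ shows that $\varphi$ is a state. Hence $M_\zeta\ne\emptyset$ and
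$$\gamma(\zeta,z)=\max_{f\in M_\zeta}f(z)\qquad(z\in Z).$$

Now suppose $f(x)<f(y)$ for all $f\in M_\zeta$. By compactness there is $N$ with $N(f(y)-f(x))>5$ on $M_\zeta$. The central element $z=\sigma(x^N)\sigma(y^N)^{-1}\zeta^3$ has $f(z)<0$ for all $f\in M_\zeta$. So $\gamma(\zeta,z)<0$, and $z^k\le e$ for some $k\ge1$. With $m=Nk$,
$$x^m\zeta\le(\sigma(x^N)\zeta^2)^k\le(\sigma(y^N)\zeta^{-1})^k\le y^m.$$
For large $j$ we have $\zeta^j\ge x^ruy^{-r}$ for all $0\le r<m$. Then $y^{jm+r}\ge x^{jm}\zeta^jy^r\ge x^{jm+r}u$. ∎

## 3. Proof of Theorem A

### The radical

In a simply connected Lie group, normal analytic subgroups are closed and have simply connected quotients.

**Proposition 3.1.** *Let $G$ be a simply connected Lie group and $P$ an invariant preorder that generates $G$ as a group. Then the analytic subgroup of $[\mathfrak g,\mathfrak r]$ is bounded.*

*Proof.* Among the ideals of $\mathfrak g$ inside $[\mathfrak g,\mathfrak r]$ whose analytic subgroups are bounded, choose one of maximal dimension and pass to the quotient. By Lemma 2.1 we may then assume:

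(†) No nonzero ideal of $\mathfrak g$ inside $[\mathfrak g,\mathfrak r]$ has bounded analytic subgroup.

We must show that $\mathfrak r$ equals the centre $\mathfrak z$ of $\mathfrak g$. Since $\exp(X)\,p\exp(-X)\ge e$ for $p\in P$, we have
$$\exp(X)\exp(-\mathrm{Ad}(p)X)\ge p^{-1}\qquad(p\in P,\ X\in\mathfrak g). \tag{3}$$

*Step 1: every abelian ideal $\mathfrak a$ is central.* By (3), each subgroup $\exp((1-\mathrm{Ad}\,p)\mathfrak a)$, $p\in P$, is bounded below. The space $\mathfrak a'=\sum_{p\in P}(1-\mathrm{Ad}\,p)\mathfrak a$ is the sum of finitely many of these subspaces, so $\exp\mathfrak a'$ is bounded. It is an ideal because $P$ is conjugation-invariant. It lies in $[\mathfrak g,\mathfrak a]\subset[\mathfrak g,\mathfrak r]$ because $G$ is connected. By (†), $\mathfrak a'=0$. Thus $P$, and hence $G$, acts trivially on $\mathfrak a$.

*Step 2.* Suppose $\mathfrak r\neq\mathfrak z$. Take an ideal $\mathfrak b$ that is minimal subject to $\mathfrak z\subsetneq\mathfrak b\subset\mathfrak r$. Then $\mathfrak b/\mathfrak z$ is abelian and is an irreducible $G$-module. By Step 1, the central ideal $\mathfrak c=[\mathfrak b,\mathfrak b]$ is nonzero. So $\dim\mathfrak b/\mathfrak z\ge2$, and the module is nontrivial. It is therefore spanned by the images of the vectors
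$$Y=(1-\mathrm{Ad}\,p)X,\qquad p\in P,\ X\in\mathfrak b.$$
Hence the brackets $[Y,Y']$ of two such vectors span $\mathfrak c$.

Put $Q=-\frac12[X,\mathrm{Ad}(p)X]\in\mathfrak c$. Since $\mathfrak b$ is two-step nilpotent, (3) gives
$$x(t):=\exp(tY+t^2Q)\ge p^{-1}\qquad\text{for all }t\in\mathbb R .$$
Define $p',Q',x'(t)$ in the same way for $Y'$. For fixed $m\geq 1$, the elements
$$x(t)^m\,x'(t)^m\,x(-t)^m\,x'(-t)^m=\exp\bigl(t^2(m^2[Y,Y']+2m(Q+Q'))\bigr)$$
are bounded below, uniformly in $t$.

Consider the convex cone $\{V\in\mathfrak c:\exp(\mathbb R_{\ge0}V)\text{ is bounded below}\}$. It contains $[Y,Y']+\frac2m(Q+Q')$ for every $m$. Its closure thus contains all $[Y,Y']$, and also their negatives $[Y',Y]$. So the cone is dense in $\mathfrak c$. A dense convex subset of a finite-dimensional space is the whole space. Applying this to a basis of $\mathfrak c$ and its negative, we see that $\exp\mathfrak c$ is bounded. This contradicts (†). ∎

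### The reductive quotient

Let $L=\mathbb R^k\times S$ with $S$ simply connected and semisimple. Let $K\subset S$ be the analytic subgroup of $\mathfrak k$, let $\mathfrak a\subset\mathfrak p$ be maximal abelian, and let $\mathcal W$ be its Weyl group. We use the following standard facts [Kn, Chs. VI–VII].

- $S=K\exp\mathfrak p$ and $\mathfrak p=\mathrm{Ad}(K)\mathfrak a$. The centre $Z(S)$ lies in $K$, and $K/Z(S)$ is compact.
- $\sum_{w\in\mathcal W}wX=0$ for all $X\in\mathfrak a$.
- Regular elements are dense in $\mathrm{Ad}(S)$, and each lies in a Cartan subgroup. Every Cartan subgroup is conjugate to a product $T\exp(\mathrm{ad}\,\mathfrak a')$ of commuting subgroups, with $T$ compact and $\mathfrak a'\subset\mathfrak a$.

**Lemma 3.2.** *If $U$ is a conjugation-invariant identity neighbourhood in $S$, then $\exp\mathfrak p\subset U^m$ and $S=Z(S)U^m$ for some $m$.*

*Proof.* Every compact set lies in a power of $U$. Choose representatives $n_w\in K$ of the elements $w\in\mathcal W$. For $X\in\mathfrak a$ put $a=\exp(X/|\mathcal W|)$. Then
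$$\exp X=\prod_{w\in\mathcal W}(a\,n_w\,a^{-1})\,n_w^{-1}.$$
So $\exp\mathfrak a$, and hence $\exp\mathfrak p$, lies in a fixed power of $U$. Finally, $K$ is the product of $Z(S)$ and a compact set. ∎

**Lemma 3.3.** *Let $P$ be an invariant preorder on $L$. Suppose that $P$ generates $L$, or that $\mathfrak l$ is simple and $P\not\subset Z(L)$. Then there is $\zeta\in Z(L)\cap P$ such that $[\zeta^{-1},\zeta]$ contains an identity neighbourhood of $S$.*

*Proof.* The space $\mathfrak i=\sum_{p\in P}(1-\mathrm{Ad}\,p)\mathfrak s$ is an ideal, and $P$ acts trivially on $\mathfrak s/\mathfrak i$. Under either hypothesis $\mathfrak i=\mathfrak s$. Choose $p_1,\dots,p_m\in P$ with $\sum_i(1-\mathrm{Ad}\,p_i)\mathfrak s=\mathfrak s$, and consider
$$S^m\to Sp_1\cdots p_m,\qquad(x_i)\mapsto\prod_ix_ip_ix_i^{-1}.$$
This map takes values in $P$. Its right-translated differential at the identity is
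$$(X_i)\mapsto\sum_i\mathrm{Ad}(p_1\cdots p_{i-1})(1-\mathrm{Ad}\,p_i)X_i.$$
For $V\in\mathfrak s$ we have $\mathrm{Ad}(p_1\cdots p_{i-1})V\equiv V$ modulo $\sum_{j<i}(1-\mathrm{Ad}\,p_j)\mathfrak s$. By induction, the first $i$ variables have image $\sum_{j\le i}(1-\mathrm{Ad}\,p_j)\mathfrak s$. So the differential is onto, and
$$\Omega=\{x\in L: xU\subset P\text{ for some identity neighbourhood }U\subset S\}$$
is nonempty.

The set $\Omega$ is a conjugation-invariant semigroup, and $\mathrm{Ad}(\Omega)$ is open in $\mathrm{Ad}(S)$. Thus $\mathrm{Ad}(\Omega)$ meets some $T\exp(\mathrm{ad}\,\mathfrak a')$. Elements of finite order are dense in the compact Lie group $T$. So $\mathrm{Ad}(\Omega)$ contains an element of this Cartan subgroup whose $T$-component has finite order. Taking a power, we find $z\exp X\in\Omega$ with $z\in Z(L)$ and $X\in\mathfrak a$. Then
$$\zeta:=z^{|\mathcal W|}=\prod_{w\in\mathcal W}z\exp(wX)\in\Omega.$$
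If $U$ is symmetric and $\zeta U\subset P$, then $U\subset[\zeta^{-1},\zeta]$. ∎

### Conclusion of the proof

Suppose first that $G$ is connected. Give $\tilde G$ the preimage $\tilde P$ of $P$. The kernel of $\tilde G\to G$ lies in $[e,e]$, so Lemma 2.1 applies to this map. An admissible monoid generates the group. By Proposition 3.1, Lemma 2.1 therefore also applies to $\tilde G\to L$, where $L=\mathbb R^k\times S$ is the simply connected group with Lie algebra $\mathfrak l$.

Lemmas 3.3 and 3.2 give $L=Z(L)[\zeta^{-m},\zeta^m]$. By Lemmas 2.2 and 2.1, property $(*)$ holds and conjugacy classes are bounded in each of $L$, $\tilde G$ and $G$.

Now let the identity component $H$ have index $\nu$ in $G$. Replacing $g$ by $g^\nu$, we may assume $g\in H$. Then $P\cap H$ is admissible in $H$. Each $t\in G$ lies in some $[g^{-n},g^n]$, and the $H$-conjugates of $g^n$ form a bounded set. So the commutators $tht^{-1}h^{-1}$, $h\in H$, lie in a fixed interval $[g^{-s},g^s]$. For $f\in M_g(P\cap H)$, the function $h\mapsto f(tht^{-1})-f(h)$ is thus bounded and homogeneous, hence zero.

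Choose coset representatives $t$, including $e$, and put $\hat f(ht)=f(h)$. If $t''$ represents $tt'$, then
$$(ht)(h't')=h\,(th't^{-1})\,(tt't''^{-1})\,t''.$$
Hence $\Delta(\hat f)\le2\Delta(f)+\max|f(tt't''^{-1})|$, which is bounded independently of $f$. The homogenization of $\hat f$ is $x\mapsto f(x^\nu)/\nu$. It lies in $M_g(P)$ and has defect at most $4\Delta(\hat f)$. So restriction $M_g(P)\to M_g(P\cap H)$ is bijective, and the first half of $(*)$ holds.

Suppose $f(x)<f(y)$ on $M_g(P)$, and let $u\in G$. Choose $s$ with $g^s\ge x^ruy^{-r}$ for $0\le r<\nu$. By $(*)$ for $H$, we have $x^{\nu j}g^s\le y^{\nu j}$ for large $j$. Therefore $x^{\nu j+r}u\le y^{\nu j+r}$. This proves $(*)$ and Theorem A. ∎

## 4. Proofs of Theorems B and C

In this section $G$ is connected.

**Lemma 4.1.**

(a) *If $P\ne G$ has interior points, then $P$ is admissible, compact sets are bounded, and every $f\in M$ is continuous.*

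(b) *$P$ has interior points in each of these cases: $P$ is admissible and Borel; $\mathfrak g=[\mathfrak g,\mathfrak g]$ and $P$ generates $G$; $\mathfrak g$ is simple and $P\not\subset Z(G)$.*

*Proof.* (a) These arguments are standard; compare [BH2, Sh]. Let $gU\subset P$ with $U$ a symmetric open identity neighbourhood. Then $U^n\subset[g^{-n},g^n]$, so $g$ is dominant and compact sets are bounded. Fix $h$ and $n$. For $x$ near $h$ we have $h^{-n}x^n\in U$, hence $n|f(x)-f(h)|\le f(g)+\Delta(f)$. So $f$ is continuous.

(b) In the first case $G=\bigcup_ng^{-n}P$. So $P$ has positive Haar measure, and $P=PP$ has interior points by the Steinhaus–Weil theorem. In the other cases $L=S$, and Lemma 3.3 gives a bounded identity neighbourhood in $L$. Its preimage $U\subset\tilde G$ is bounded by Proposition 3.1 and Lemma 2.1 (in the simple case $\tilde G=L$). Thus $pU\subset\tilde P$ for some $p$. ∎

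We need one known fact ([BIW, Prop. 7.8]; see [BH1, §2]). If a simple factor $S_i$ of $S$ is Hermitian, then $K\cap S_i$ is the product of $\mathbb R$ and a compact semisimple group. The projection to $\mathbb R$ extends to a continuous homogeneous quasimorphism $\mu_i$ on $S_i$. For the other factors, $K\cap S_i$ is compact semisimple.

The $\mu_i$ and the projection to $\mathbb R^k$ form a continuous homogeneous quasimorphism
$$\Psi:L\to\mathbb R^d.$$
Its restriction to $\mathbb R^k\times K$ is a proper surjective homomorphism. For $\lambda\in\Lambda$, let $f_\lambda$ be the linear combination of the components of $\Psi$ with $f_\lambda(\exp X)=\lambda(X)$ for $X\in\mathbb R^k\oplus\mathfrak k$. We use the same symbols for the pullbacks to $\tilde G$.

**Lemma 4.2.** *Every continuous homogeneous quasimorphism on $L$ is some $f_\lambda$ and vanishes on $\exp\mathfrak p$. If $P\neq G$ has interior points, then every subset of $\tilde G$ on which $\|\Psi\|$ is bounded is bounded for $\tilde P$.*

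*Proof.* Let $U$ be the union of the conjugates of a compact identity neighbourhood in $S$. By Lemma 3.2, $L=Z(L)U^m$ and $\exp\mathfrak p\subset U^m$. A continuous homogeneous quasimorphism is bounded on $U^m$. So it vanishes on $\exp\mathfrak p$ and is determined by its restriction to $Z(L)$. Since $\Psi|_{Z(L)}$ is a proper homomorphism, every continuous homomorphism $Z(L)\to\mathbb R$ is a linear function of it. This proves the first statement.

A subset of $L$ on which $\|\Psi\|$ is bounded lies in $FU^m$ for some compact $F\subset Z(L)$. Compact sets and conjugacy classes are bounded in $L$, so $F$ and $U$ are bounded. Now apply Lemma 2.1. ∎

For Theorems B and C we may replace $(G,P)$ by $(\tilde G,\tilde P)$. This changes neither $M$, nor $\ell_g$, nor the order space. It also preserves compact generation: lift the generating set, and add a finite symmetric generating set of $\pi_1(G)$.

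Let $\hat D\subset\mathbb R^d$ be the closed convex cone generated by $\Psi(P)$. By Lemmas 2.1, 4.1 and 4.2, the elements of $M$ are linear functions of $\Psi$. So $M$ is identified with the dual cone of $\hat D$. If $\rho:\mathbb R^d\to E^*$ is the natural surjection, then $\Phi=\rho\Psi$. By the bipolar theorem, $\hat D=\rho^{-1}(D)$.

**Lemma 4.3.** *Let $g$ be dominant and $F\subset\operatorname{int}\hat D$ compact. For all large real $t$, every $h$ with $\Psi(h)\in tF$ satisfies $h\ge g$.*

*Proof.* Choose $\varepsilon>0$ with $F-\varepsilon\Psi(g)\subset\operatorname{int}\hat D$. This compact set lies in the convex hull of finitely many points of $\operatorname{int}\hat D$. Hence it lies in the convex cone generated by finitely many vectors $\Psi(p_1),\dots,\Psi(p_s)$ with $p_i\in P$.

Write $\Psi(h)=t\varepsilon\Psi(g)+\sum a_i\Psi(p_i)$ with $a_i\ge0$, and put $y=g^{\lfloor t\varepsilon\rfloor}\prod p_i^{\lfloor a_i\rfloor}$. Then $\|\Psi(y^{-1}h)\|$ is bounded independently of $t$ and $h$. By Lemma 4.2 there is a fixed integer $c$ with $h\ge yg^{-c}\ge g^{\lfloor t\varepsilon\rfloor-c}$. ∎

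**Proof of Theorem C(1).** We have shown that $M$ is a closed convex cone of continuous functions and that $\dim E\le d$. Theorem A gives $M\ne0$. It also gives $\gamma(g,h)=\max_{f\in M\setminus0}f(h)/f(g)$. Dominants map into $\operatorname{int}D$, so this formula shows that $\Phi$ induces an isometric embedding.

Lift a compact set $F\subset\operatorname{int}D$ by a linear section of $\rho$. Since $\Psi$ is onto, Lemma 4.3 shows that $tF$ consists of images of dominants for large $t$. Dilations are isometries of $d_T$. ∎

**Proof of Theorem B.** By Lemma 4.1(b), Theorem C(1) applies. Since $d\le1$, we get $d=1$. So $G$ is Hermitian, $M=\mathbb R_{\ge0}\mu$ is a ray, and $\hat D$ is a half-line. Lemma 4.3, with $F$ a point, gives $\{\mu\ge C\}\subset P$. Theorem A gives the formula for $\gamma$. ∎

**Proof of Theorem C(2).** We adapt Burago's halving argument for periodic metrics [Bu], which Suhr applied to causal structures [Su]. Let $P_0\subset P$ be a dense submonoid generated by the set $Y$ of conjugates of a relatively compact set. Then $\|\Psi\|$ is bounded on $Y$. We claim that there is $c_0$ such that
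$$\text{for each }p\in P_0\text{ there is }p'\in P_0\text{ with }\ \|\Psi(p')-\tfrac12\Psi(p)\|\le c_0. \tag{4}$$

Write $p=y_1\cdots y_n$ with $y_i\in Y$, and put $p_j=y_1\cdots y_j$. Let $\beta:[0,n]\to\mathbb R^d$ interpolate the points $\beta(j)=\Psi(p_j)$ linearly. Its Lipschitz constant is bounded independently of $p$. For a unit vector $x\in\mathbb R^{d+1}$ put $t_0=0$ and $t_i=n(x_1^2+\dots+x_i^2)$. The map
$$x\mapsto\sum_{i=1}^{d+1}\operatorname{sgn}(x_i)\,\bigl(\beta(t_i)-\beta(t_{i-1})\bigr)\in\mathbb R^d$$
is continuous and odd. By the Borsuk–Ulam theorem it vanishes at some $x$. For that $x$, the increments with $x_i>0$ sum to $\frac12\Psi(p)$. Put
$$p'=\prod_{i:\,x_i>0}p_{\lfloor t_{i-1}\rfloor}^{-1}\,p_{\lfloor t_i\rfloor}.$$
Each factor is a subword of $y_1\cdots y_n$, so $p'\in P_0$. There are at most $d+1$ factors, so the errors from rounding and from the defect are uniformly bounded. This proves (4).

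Let $\delta(v)=\operatorname{dist}(v,\Psi(P_0))$. By (4), $\delta(v)\le\frac12\delta(2v)+c_0$. Iterating gives
$$\delta(v)\le2^{-j}\delta(2^jv)+2c_0.$$
Suppose $v=\sum_{i=1}^sa_i\Psi(q_i)$ with $a_i\ge0$ and $q_i\in P_0$. The elements $\prod q_i^{\lfloor2^ja_i\rfloor}$ show that $\delta(2^jv)$ is bounded in $j$. Hence $\delta(v)\le2c_0$. Such vectors $v$ are dense in $\hat D$, so $\delta\le2c_0$ on $\hat D$.

Thus, if $\Psi(h)\in\hat D$, there is $p\in P$ with $\|\Psi(p^{-1}h)\|$ uniformly bounded. By Lemma 4.2 there is an integer $c\geq0$ such that
$$f(h)\ge0\ \ \forall f\in M_g\quad\Longrightarrow\quad h\ge g^{-c}. \tag{5}$$
Let $\Delta$ bound the defects on $M_g$. If $f(h)\ge c+\Delta$ for all $f\in M_g$, then (5) applies to $hg^{-c}$ and gives $h\ge e$. This proves the first inclusion. The second holds by definition.

If $a\ge\gamma(g,h)+c+2\Delta$ is an integer, then $f(h^{-1}g^a)\ge c+\Delta$ on $M_g$, so $h\le g^a$. Hence $\ell_g(h)\le\gamma(g,h)+c+2\Delta+1$. Subadditivity gives $\gamma(g,h)\le\ell_g(h)$. ∎

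**Remarks on the hypotheses.**

1. Compact generation cannot be dropped from Theorem C(2). Take the closed order $P=\{(x,y):y\ge\sqrt{|x|}\}$ on $\mathbb R^2$, with $g=(0,1)$ and $h=(n,0)$. Then $\gamma(g,h)=0$, while $\ell_g(h)=\lceil\sqrt n\rceil$.
2. Theorem A needs discontinuous quasimorphisms. Take $P=\{\varphi>0\}\cup\{0\}$ for a discontinuous additive map $\varphi:\mathbb R\to\mathbb R$.
3. Theorem A fails for general groups. The direct limit of the groups $\widetilde{Sp}(2n,\mathbb R)$ has an admissible order but no nonzero homogeneous quasimorphism [BH1, §4.4].

## 5. Proofs of Theorem D and Corollary E

**Proof of Theorem D.** Every element of $M$ is some $f_\lambda$, by §4 if $P\ne G$ and trivially if $P=G$. The function $f_\lambda$ descends to $G$ exactly when it vanishes on the central subgroup $\pi_1(G)$. It remains to decide when it is monotone. To do so we differentiate $f_\lambda$ on $L$.

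Each $H\in\mathfrak h_j$ is a sum of commuting elements of $\mathbb R^k\oplus\mathfrak k$ and $\mathfrak p$. So $f_\lambda(\exp H)=\lambda(H)$ by Lemma 4.2.

The regular elements of $L$ form the complement of the zero set of a nonzero analytic function. For regular $x$, the space $\ker(1-\mathrm{Ad}\,x)$ is a Cartan subalgebra. Suppose it equals $\mathfrak h_j$. Then $1-\mathrm{Ad}\,x$ is invertible on $\mathfrak m=[\mathfrak h_j,\mathfrak l]$. The map
$$\mathfrak m\times\mathfrak h_j\to L,\qquad(Y,H)\mapsto\exp(Y)\,x\exp(H)\exp(-Y)$$
has left-translated differential $(Y,H)\mapsto(\mathrm{Ad}\,x^{-1}-1)Y+H$ at the origin. It therefore gives a chart near $x$, in which $f_\lambda$ equals $f_\lambda(x)+\lambda(H)$. Hence $f_\lambda$ is smooth near $x$, and
$$\frac{d}{dt}\Big|_{t=0}f_\lambda(x\exp tX)=\lambda(\pi_jX)\qquad(X\in\mathfrak l). \tag{6}$$
Every $\mathfrak h_j$ arises in this way: exponentiate a small regular element of $\mathfrak h_j$. So if $f_\lambda$ is monotone, then $\lambda\circ\pi_j\ge0$ on $\bar W$ for all $j$.

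Conversely, assume these inequalities. Let $X\in\bar W$ and let $x$ be regular. By analyticity, $x\exp tX$ is regular for $t$ outside a closed discrete set. By (6) and conjugation invariance, the continuous function $t\mapsto f_\lambda(x\exp tX)$ has nonnegative derivative outside that set. So it is nondecreasing. By density, $f_\lambda(x\exp X)\ge f_\lambda(x)$ for all $x\in L$.

If $f_\lambda$ descends to $G$, the set $\{p\in G:f_\lambda(xp)\ge f_\lambda(x)\ \forall x\in G\}$ is thus a closed monoid containing $\exp W$. It contains $P$, so $f_\lambda\in M$. ∎

**Proof of Corollary E.** After a linear change of coordinates, the given cone $A$ lies in $\mathbb R_{\ge0}^r$.

Identify $\mathfrak{su}(2,1)$ with $\mathfrak u(2,1)/i\mathbb R$. Write its elements as $X=i\eta H$, where $\eta=\operatorname{diag}(1,1,-1)$ and $H$ is Hermitian. The space $\Lambda$ is spanned by $\lambda=H_{11}+H_{22}+2H_{33}$. Put $\mu=f_\lambda$.

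There are two classes of Cartan subalgebras. One is represented by the diagonal subalgebra $\mathfrak h_0$. The other is represented by the span $\mathfrak h_1$ of $iE_{22}$ and $E_{13}+E_{31}$. The projection $\pi_1$ replaces $X_{11}$ and $X_{33}$ by their mean and keeps $X_{22}$. So the functionals $\lambda_j=\lambda\circ\pi_j$ are
$$\lambda_1=\tfrac32H_{22}-\tfrac12\operatorname{tr}(\eta H),\qquad\lambda_0=\lambda_1+\tfrac32(H_{11}+H_{33}).$$

Let $\Xi$ be the set of all functionals $\lambda_j\circ\mathrm{Ad}\,y$. Let $X^+$ and $X^-$ correspond to $H=\operatorname{diag}(1,1,0)$ and $H=\operatorname{diag}(1,0,0)$. The map $\mathrm{Ad}\,y$ replaces $H$ by $(y^{-1})^*Hy^{-1}$. This preserves positive semidefiniteness and $\operatorname{tr}(\eta H)$. It replaces $H_{22}$ by $v^*Hv$, where $v=y^{-1}e_2$ satisfies $|v_1|^2+|v_2|^2-|v_3|^2=1$. Hence
$$\min_{\xi\in\Xi}\xi(X^\pm)=\lambda_1(X^\pm)=\pm\tfrac12. \tag{7}$$

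On $G=\widetilde{SU}(2,1)^r$ let $P=\overline{\langle\exp W\rangle}$, where
$$W=\Bigl\{(X_i):\ \sum_ia_i\xi_i(X_i)\ge0\ \text{ for all }a\in A\text{ and }\xi_1,\dots,\xi_r\in\Xi\Bigr\}.$$
By (7), for each $t$ in the dual cone $A^*$, the element $X(t)$ with components $2|t_i|X^{\operatorname{sgn}t_i}$ lies in $W$. In particular $W$ meets each simple factor nontrivially. Being invariant, it spans $\mathfrak g$. So $P$ generates $G$, and it has interior points by Lemma 4.1(b).

By Theorem D, $\sum a_i\mu_i\in M$ for all $a\in A$. Conversely, suppose $\sum b_i\mu_i\in M$. Apply Theorem D to the Cartan subalgebra $\mathfrak h_1^{\oplus r}$ and the elements $X(t)$. This gives $\sum b_it_i\ge0$ for all $t\in A^*$, so $b\in A$. Thus $M\cong A$. In particular $P\ne G$, so $P$ is admissible.

Since $A$ spans $\mathbb R^r$, all $\mu_i$ vanish on the closed normal subgroup $P\cap P^{-1}$. This subgroup therefore contains no simple factor, so it is discrete and central. The centre of $\widetilde{SU}(2,1)$ is $\pi_1(PU(2,1))\cong\pi_1(U(2))\cong\mathbb Z$, and $\mu$ is injective on it. Hence $P\cap P^{-1}=\{e\}$. The order is continuous by construction. ∎

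## 6. The conjecture on maximal orders

Let $G$ be a simply connected Hermitian simple Lie group modulo the torsion of its centre. Conjecture 1.3 of [BH2] asserts that the maximal continuous order on $G$ has monoid
$$P_{\max}=\{g:\mu(gh)\ge\mu(h)\text{ for all }h\in G\}.$$

**Proposition F.** *The conjecture is false for $G=\widetilde{Sp}(2n,\mathbb R)$ with $n\ge3$ odd.*

*Proof.* Realize $Sp(2n,\mathbb R)$ in $U(n,n)$ with maximal compact subgroup $\{\operatorname{diag}(u,\bar u):u\in U(n)\}$. Let $K\subset G$ be the preimage of this subgroup, and put $\eta=\operatorname{diag}(1_n,-1_n)$. Up to sign,
$$W=\mathfrak g\cap\{i\eta H:H\ge0\}$$
is the only nonzero pointed closed invariant convex cone [Vi]. So the nontrivial continuous orders have monoids $P=\overline{\langle\exp W\rangle}$ and $P^{-1}$.

We use the classical Potapov–Ginzburg transform. For $g\in U(n,n)$, define $\Sigma(g)$ by
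$$\Sigma(g)(x_+,y_-)=(y_+,x_-)\quad\text{whenever}\quad g(x_+,x_-)=(y_+,y_-).$$
The lower right block of $g$ is invertible, so $\Sigma$ is well defined and smooth. Since $g$ preserves $\eta$, the matrix $\Sigma(g)$ is unitary. Let $\theta:G\to\mathbb R$ be the continuous lift of $\arg\det\Sigma$ with $\theta(e)=0$.

Consider a path with $\dot g=i\eta Hg$ and $H\ge0$, and fix $v=(x_+,y_-)$. Differentiating $y=gx$ gives
$$\langle\dot\Sigma v,\Sigma v\rangle=\langle\eta\dot y,y\rangle-\langle\eta\dot x,x\rangle=i\langle Hy,y\rangle .$$
So $\Sigma^{-1}\dot\Sigma=iB$ with $B\ge0$. Hence $\dot\theta=\operatorname{tr}B=\|\dot\Sigma\|_1$, where $\|\cdot\|_1$ is the trace norm. Integrating and passing to the closure, we obtain
$$\theta(p)\ge\|\Sigma(p)-1\|_1\qquad(p\in P). \tag{8}$$

On $K$, the function $\theta$ is the homomorphism lifting $2\arg\det u$. We normalize $\mu$ so that $\mu|_K=\theta|_K$. This homomorphism is injective on the lifts of $1$. On the lifts of $-1$ it takes exactly the values $2\pi(n+2\mathbb Z)$. Since $n$ is odd, it is injective on the centre. So the centre is torsion-free, and $G$ is one of the groups in the conjecture.

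There is also a central lift $\zeta$ of $-1$ with $\theta(\zeta)=2\pi$. We have $\mu(\zeta h)=\mu(h)+2\pi$ for all $h$, so $\zeta\in P_{\max}$. But $\Sigma(\zeta^{\pm1})=-1$, so
$$\|\Sigma(\zeta^{\pm1})-1\|_1=4n>2\pi.$$
By (8), $\zeta$ lies in neither $P$ nor $P^{-1}$. ∎
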